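\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stable Embedded Minimal Spheres without Area Bounds for an Open Dense Set of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

All metrics in this paper are smooth, and the $C^k$-topology on the space of metrics is that of $C^k$ convergence on compact sets. Let $N_\gamma$ be the connected sum of $\gamma$ copies of $S^1\times S^{n-1}$. Thus $N_0=S^n$, and for $n=2$, $N_\gamma$ is the orientable surface of genus $\gamma$. We will prove the following.

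\begin{theorem}\label{main}
Let $M^{n+1}$ be a manifold, $n\geq 2$, and let $d$ be a positive integer. There is a $C^0$-open and $C^0$-dense set $\cU$ of metrics on $M$ with the following properties.
\begin{enumerate}
\item For each metric in $\cU$ and each $\gamma\geq0$, there are stable embedded minimal hypersurfaces diffeomorphic to $N_\gamma$ of arbitrarily large area. For some $c>0$ and all large $A$, at least $cA^d$ of them have area at most $A$.
\item For every metric $g$ on $M$,
\begin{equation}\label{cost}
\inf\Big\{\sup_M|\nabla f|_g \;:\; e^{2f}g\in\cU\Big\}=\frac1n\,\inf_\Sigma\,\max_\Sigma|H|,
\end{equation}
where $\Sigma$ ranges over the embedded $n$-spheres in $M$ and $H$ is the mean curvature for $g$. The infimum on the left is approached by compactly supported functions $f$ which tend to zero uniformly.
\end{enumerate}
\end{theorem}

The right side of (\ref{cost}) is a lower bound for $\sup|\nabla f|$ as soon as $e^{2f}g$ has a single embedded minimal sphere. In this sense, infinitely many stable spheres cost no more than one minimal sphere.

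\begin{corollary}\label{cone}
A metric which has an embedded minimal $n$-sphere is a $C^1$-limit of conformal metrics in $\cU$. If $M$ is $S^3$, $\mathbb{RP}^3$, or a closed orientable three-manifold with $\pi_2(M)\neq0$, then $\cU$ is $C^1$-dense.
\end{corollary}

One cannot replace $C^0$-dense by $C^1$-dense in the theorem, or $C^1$ by $C^2$ in the corollary (see Remark \ref{sharp}). The same proof gives two further statements.

\begin{theorem}\label{further}
Let $M^{n+1}$ be a connected manifold, $n\geq2$.
\begin{enumerate}
\item Let $Y\subset M$ be a closed connected two-sided embedded hypersurface. For a $C^0$-open and $C^0$-dense set of metrics, there are stable embedded minimal hypersurfaces isotopic to $Y$ of arbitrarily large area.
\item If $M$ is closed and $n\leq 6$, then a $C^0$-open and $C^1$-dense set of metrics has connected two-sided stable embedded minimal hypersurfaces of arbitrarily large area.
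\end{enumerate}
\end{theorem}

The closest earlier results are in dimension three. T. H. Colding and W. P. Minicozzi II \cite{CM} found, on any three-manifold, a nonempty $C^2$-open set of metrics with stable embedded minimal tori of unbounded area. B. Dean \cite{Dean} did the same for each positive genus, and J. Kramer \cite{Kramer} for spheres. Theorem \ref{main} contains these three results. For $n=2$ it adds density, openness in $C^0$, the count, and the formula (\ref{cost}). For $n\geq3$ we know of no earlier open set of metrics with stable embedded minimal spheres of unbounded area.

Those proofs control topology through the theorems of Schoen and Yau or of Meeks, Simon and Yau, which are special to surfaces. We proceed differently. In Section \ref{construction} we turn a given sphere into a branched hypersurface which obeys the same bound on mean curvature and carries infinitely many spheres. The simplest of these wind many times around a torus, an idea taken from \cite{Kramer}. In Section \ref{barriers} one conformal change gives every carried hypersurface a thin immersed neighborhood with mean convex boundary. In Section \ref{minimization} we minimize area in these neighborhoods. A rearrangement of sheets makes the minimizers embedded, and flatness at every scale makes them smooth and fixes their isotopy class.

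Several of the tools are borrowed. Weights on branched surfaces come from W. Floyd and U. Oertel \cite{FO}; D. Maximo \cite{Maximo} used them to study given sequences of minimal surfaces. Joining parallel sheets by catenoids is familiar from doubling constructions \cite{KY} and from examples with bounded mean curvature \cite[\S6]{HX}. The rearrangement is a form of the exchange argument of \cite{MY,FHS}. Reifenberg flatness of almost minimizers is proved in \cite{AP,GNR}, and M. Gromov \cite[\S4.5]{Gromov} observed that it makes an isolated local minimizer of area persist under $C^0$ perturbations of the metric. For the smoothing of such sets by mollification, compare \cite{Hersh}. Here we need one neighborhood of metrics to serve infinitely many hypersurfaces whose sheets come arbitrarily close together.

We also mention some results for unstable surfaces. Embedded minimal spheres of unbounded index were constructed in \cite{HNR,CD}, and recently H. Qiu and J. Yin \cite{QY} obtained them for the lifts to $S^3$ of an open set of metrics of positive scalar curvature on $\mathbb{RP}^3$. By \cite{CKM}, connected embedded minimal surfaces of bounded index in a closed three-manifold of positive scalar curvature have bounded area, so no such metric lies in $\cU$.

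\section{Notation}

The mean curvature of a hypersurface with unit normal $\nu$ is $H=\dv\nu$. For the metric $e^{2f}g$ it becomes
\begin{equation}\label{conformal}
e^{-f}\big(H+n\,\nu(f)\big).
\end{equation}
Area is written $|\Sigma|$, and $B_r\subset\R^{n+1}$ is the ball of radius $r$ about the origin.

We use sets of finite perimeter as in \cite{Giusti,Maggi}. The perimeter of $E$ in an open set $O$ is $P(E;O)$, with a subscript for the metric when it is not Euclidean. Inclusions are understood up to null sets, and $\partial E$ is the support of the perimeter measure $|D1_E|$. We say $E$ is an \emph{$\epsilon$-minimizer} in $B_r$ if
\[
P(E;O)\leq(1+\epsilon)P(F;O)\quad\text{whenever } E\Delta F\Subset O\Subset B_r.
\]
We say $E$ is \emph{$\theta$-flat} in $B_r$, in the direction of the unit vector $e$, if
\[
\{z\cdot e<-\theta r\}\cap B_r\subset E\cap B_r\subset\{z\cdot e\leq\theta r\}.
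\]

We will use De Giorgi's regularity theorem in the following form. There are $\theta_0,C>0$, depending only on $n$, such that if $E$ minimizes perimeter in $B_1$, $0\in\partial E$, and $E$ is $\theta$-flat in $B_1$ with $\theta\leq\theta_0$, then in $B_{1/2}$ the boundary $\partial E$ is the graph of a smooth function of $C^2$ norm at most $C\theta$. We also use that a locally minimizing boundary for a smooth metric is smooth near any point at which a tangent cone is a half-space. See \cite{Giusti,Maggi,Simon}.

\section{Construction of $\Sigma_w$}\label{construction}

Only one kind of branching will be needed.

\begin{definition}
A \emph{branched hypersurface} $\B\subset M$ is the image of a two-sided immersion of a closed, possibly disconnected, $n$-manifold $X$ which is injective except over finitely many disjoint closed connected $(n-1)$-submanifolds, the \emph{switches}. Near each switch $\Gamma$ we require coordinates $(y,s,t)$, with $y\in\Gamma$ and $\Gamma=\{s=t=0\}$, in which the immersion consists of the two sheets $t=s^2$ and $t=-s^2$. The components of the complement of the switches in $\B$ are the \emph{sectors}.
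\end{definition}

A \emph{weight} $w$ assigns an integer $w(\sigma)\geq0$ to each sector $\sigma$, so that at each switch the two half-sheets in $\{s<0\}$ have the same total weight as the two in $\{s>0\}$. Let $\|w\|=\max_\sigma w(\sigma)$. Take $w(\sigma)$ nearby parallel copies of each sector. At each switch, number the copies on either side by increasing $t$, and join those with the same number. This gives a closed embedded hypersurface $\Sigma_w$, defined up to isotopy, and a map $\iota:\Sigma_w\to\B$ which collapses the parallel copies. We call $w$ \emph{admissible} if $\Sigma_w$ is connected and two-sided and some sector has weight one.

Given a metric $g$ and $\eta>0$, we say $\B$ is \emph{$\eta$-bounded} if $|H|<\eta$ on $X$ and $|H|<\eta/4$ on both sheets along every switch.

\begin{lemma}\label{stack}
Let $\Sigma\subset(M,g)$ be a closed connected two-sided embedded hypersurface with $|H|<\eta$, and let $q\geq1$. There is an $\eta$-bounded branched hypersurface $\B$ with the following property. Given integers $m\geq1$ and $a_i,b_i\geq0$ with $a_i+2b_i\leq m$ for $i=1,\ldots,q$, there is a weight $w$ such that $\Sigma_w$ consists of $m$ parallel copies of $\Sigma$, with a neck joining the copies numbered
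\begin{equation}\label{edges}
a_i+b_i+1-l\quad\text{and}\quad a_i+b_i+l
\end{equation}
for each $i$ and each $1\leq l\leq b_i$. Moreover $\|w\|=m$, and the $a_i$ and $b_i$ are the values of $w$ on certain fixed sectors.
\end{lemma}

\begin{proof}
Choose distinct points $p_1,\ldots,p_q\in\Sigma$. At each one take normal coordinates $z=(x,t)\in\R^n\times\R$ with $\Sigma$ tangent to $\{t=0\}$. The metric is Euclidean up to $O(|z|^2)$ and its first derivatives are $O(|z|)$. So a hypersurface in this chart with Euclidean mean curvature $H_0$ and second fundamental form $A_0$ satisfies
\begin{equation}\label{normal}
|H-H_0|\leq C\big(|z|^2|A_0|+|z|\big).
\end{equation}

We first flatten $\Sigma$ near $p_i$. There it is the graph of a function $u=O(|x|^2)$ with $|\Delta u(0)|<\eta$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\xi>0$ put $\chi_\xi=\zeta(\log|x|/\log\xi)$, and replace $u$ by $\chi_\xi u$. This changes nothing for $|x|\geq\xi$. Since $|x||\nabla\chi_\xi|+|x|^2|\nabla^2\chi_\xi|\leq C/|\log\xi|$, on $|x|\leq\xi$ the new function has gradient $O(\xi)$, bounded Hessian, and Laplacian $\chi_\xi\Delta u(0)+o(1)$ as $\xi\to0$. By (\ref{normal}), the bound $|H|<\eta$ survives for small $\xi$. We may therefore assume that $\Sigma$ contains the flat disks $\{t=0,\ |x|\leq6\rho\}$ for some $\rho>0$. Decreasing $\rho$, we have $|H|<\eta/4$ on them. Choose a collar $\Sigma\times(-t_0,t_0)$ which agrees with the coordinates $(x,t)$ over these disks.

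Next we stack four sheets. For $j=1,2,3$, let $\Gamma_{ij}$ be the sphere $|x|=(6-j)\rho$ about $p_i$. Choose smooth functions $v_j\geq0$ on $\Sigma$ such that $v_j=(|x|-(6-j)\rho)^2$ near each $\Gamma_{ij}$, $v_2=0$ on the disks $|x|\leq\rho$, and there are no other zeros. For a small $c>0$, the four \emph{levels} are the graphs in the collar of
\[
u_1=-cv_1,\qquad u_2=0,\qquad u_3=cv_2,\qquad u_4=c(v_2+v_3).
\]
They have $|H|<\eta$, and $|H|<\eta/4$ over the flat disks. Levels $j$ and $j+1$ form a switch over $\Gamma_{ij}$, as one sees from the coordinates $s=\sqrt{c/2}\,(|x|-(6-j)\rho)$ and $t-(u_j+u_{j+1})/2$. The only other contact is that levels $2$ and $3$ share the disks $|x|\leq\rho$.

We replace these disks by necks. The Euclidean catenoid of waist $\lambda<\rho$ is $t=\pm k_\lambda(|x|)$, where
\[
k_\lambda(r)=\int_\lambda^r\big((r'/\lambda)^{2n-2}-1\big)^{-1/2}\,dr'.
\]
On it $|z|\leq2|x|$ and $|A_0|\leq n/|x|$, so (\ref{normal}) gives $|H|\leq C|x|$ with $C$ independent of $\lambda$ and $\rho$. We may suppose $\rho$ was chosen with $C\rho<\eta$. Let $\chi\geq0$ be a cutoff equal to $1$ near $\{|x|\leq\rho\}$ and supported in $\{|x|<2\rho\}$. Delete $\{|x|<\lambda\}$ from levels $2$ and $3$, and replace $u_2$ and $u_3$ by $u_2-\chi k_\lambda$ and $u_3+\chi k_\lambda$. As $\lambda\to0$, $k_\lambda\to0$ uniformly on $[\lambda,2\rho]$ and smoothly on $[\rho,2\rho]$. So for small $\lambda$ the necks miss levels $1$ and $4$, and we have an $\eta$-bounded branched hypersurface $\B$. It is two-sided, since the upward normal of level $3$ continues through the necks to the downward normal of level $2$.

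Give levels $1,2,3,4$ the following weights, where $a=a_i$ and $b=b_i$ near $p_i$:
\[
\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
\text{outside the disks }|x|\leq5\rho & m&0&0&0\\
4\rho<|x|<5\rho & a&m-a&0&0\\
3\rho<|x|<4\rho & a&b&m-a-b&0\\
|x|<3\rho & a&b&b&m-a-2b
\end{array}
\]
Across $\Gamma_{ij}$ only the entries $j$ and $j+1$ change, and their sum does not. The two ends of each neck have equal weight. Hence this is a weight. Away from the necks, $\Sigma_w$ consists of $m$ disjoint graphs, which we number from the bottom. The $b$ nested copies of the neck join the graphs $a+1,\ldots,a+b$ to the graphs $a+b+1,\ldots,a+2b$ in reverse order, which is (\ref{edges}).
\end{proof}

\begin{proposition}\label{family}
Take $q=2d+1$ in Lemma \ref{stack}. To each $d$-tuple $k$ of positive integers and each integer $0\leq\gamma\leq|k|=k_1+\ldots+k_d$ there corresponds an admissible weight $w$ with $\|w\|=2|k|+1$, and these weights are distinct. If $\Sigma$ is diffeomorphic to $S^n$, then $\Sigma_w$ is diffeomorphic to $N_\gamma$.
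\end{proposition}

\begin{proof}
Put $m_0=1$, $m_i=m_{i-1}+2k_i$, and $m=m_d$. For $i=1,\ldots,d$ let
\[
(a_{2i-1},b_{2i-1})=(m_{i-1}-1,k_i),\qquad(a_{2i},b_{2i})=(m_{i-1},k_i),
\]
and let $(a_q,b_q)=(0,\gamma)$. The resulting weight determines $k$ and $\gamma$, and takes the value $a_2=1$.

Let $G$ be the multigraph with vertices $1,\ldots,m$ and edges (\ref{edges}). The edges coming from $p_{2i-1}$ and $p_{2i}$ are given by the reflections of the intervals $[m_{i-1},m_i-1]$ and $[m_{i-1}+1,m_i]$. The first reflection followed by the second takes $j$ to $j+2$, for $m_{i-1}\leq j\leq m_i-2$. Also, every edge joins vertices of opposite parity. So all vertices of $[m_{i-1},m_i]$ lie in one component. Consecutive intervals share a vertex, so $G$ is connected. It has $m-1+\gamma$ edges, and is thus a tree with $\gamma$ edges added.

It follows that $\Sigma_w$ is connected. It is two-sided, because the upward normal on the odd copies and the downward normal on the even ones match along the necks. If $\Sigma$ is a sphere, the necks of the tree form a connected sum of $m$ standard spheres, which is $S^n$. Each remaining neck adds a handle. Since $\Sigma_w$ is two-sided in an orientable collar, it is orientable, and so it is $N_\gamma$.
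\end{proof}

\section{Barriers and the Conformal Factor}\label{barriers}

In this section and the next, $\B$ is any $\eta$-bounded branched hypersurface in $(M,g)$. No constant will depend on the weight $w$.

Choose a smooth vector field $V$ near $\B$, defined up to sign, which is transverse to $\B$ and equals $\pm\partial_t$ near the switches. A \emph{box} is a chart $Q=U\times(-\ell,\ell)$, with $U\subset\R^n$ a ball and coordinates $(x,t)$, in which $V=\pm\partial_t$ and $\B$ is either $\{t=0\}$ or $\{t=\pm s^2\}$, where $s$ is one of the coordinates on $U$. In the first case we call the box \emph{plain}. We require that the chart extend, with the same description of $V$ and $\B$, to a neighborhood of $\overline U\times[-2\ell,2\ell]$, and that $|t|<\ell/4$ on $\B$ there. Cover $\B$ by finitely many boxes, including a plain one for each sector. Fix $T>0$ less than $\ell/4$ for all of them.

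If $\Sigma_w$ is two-sided, the sign of $V$ can be chosen continuously along $\iota$. Define
\[
W=\Sigma_w\times(-T,T),\qquad\Phi:W\to M,
\]
where $\Phi(p,\tau)$ is the point reached from $\iota(p)$ by following $V$ for time $\tau$. Over a box $Q$, the sheets of $\Sigma_w$ collapse to the graphs of functions
\begin{equation}\label{order}
h_1\leq\ldots\leq h_m,\qquad h_i\in\{0,\ \pm s^2,\ \pm s|s|\},
\end{equation}
numbered in the order in which the sheets meet the vertical lines. Here $m$ depends on $Q$ and $w$. The set $\Phi^{-1}(Q)$ is a disjoint union of $m$ \emph{pieces}. The $i$-th is mapped homeomorphically onto $\{|t-h_i|<T\}$, and on it $\tau=\pm(t-h_i)$. We use $\Phi$ to pull back the smooth structure of $M$, and all metrics, to $W$. Then $\tau$ is a $C^{1,1}$ function on $W$. As $w$ varies, \emph{only finitely many different pieces occur}. This is the source of all uniformity below.

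A \emph{graph} in $W$ is a smooth hypersurface meeting each fiber $\{p\}\times(-T,T)$ once, transversally. Over a box it gives functions $v_1,\ldots,v_m$ on $U$, and we call it \emph{ordered} if $v_1<\ldots<v_m$ in every box. By construction $\Sigma_w$ is the image of an ordered graph. Linear interpolation along the fibers then shows that $\Phi$ embeds every ordered graph as a hypersurface isotopic to $\Sigma_w$.

For the weight $w\equiv1$ we have $\Sigma_w=X$ and $\tau$ is smooth. We write $\Phi_X$ for $\Phi$ in this case.

\begin{lemma}\label{wells}
For all small $\delta>0$ there is $f\in C_c^\infty(M)$, with $|f|\leq C\delta$ and $n|\nabla f|<\eta$, such that in $X\times(-T,T)$ the boundary of $\{|\tau|\leq\delta\}$ has positive mean curvature for $e^{2f}g$ with respect to the outward normal.
\end{lemma}

\begin{proof}
Along a switch $\Gamma$, let $H_\pm$ be the mean curvature of the sheet $t=\pm s^2$ with respect to the normal pointing toward the other sheet, that is, in the direction of $\nabla(s^2\mp t)$. Taking the tangential trace of the Hessians of $s^2\mp t$ and adding, we get
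\begin{equation}\label{sum}
H_++H_-=\frac{4|\nabla^\top s|^2}{|\nabla t|}>0\quad\text{on }\Gamma,
\end{equation}
where $\nabla^\top$ is the gradient along $\{t=0\}$. The functions $\mu_\pm=(\eta-H_\pm)/2$ lie between $3\eta/8$ and $5\eta/8$. So there is a smooth function $\mu$ on $X$ with $|H|<\mu<\eta$ which equals $\mu_\pm$ on the sheet $t=\pm s^2$ along each switch. By (\ref{sum}),
\begin{equation}\label{mu}
\mu_++\mu_-<\eta,\qquad H_\pm+\mu_\pm-\mu_\mp=\tfrac12(H_++H_-)>0.
\end{equation}

Let $\psi$ be a smooth even function supported in $(-2,2)$, with $0\leq\psi'\leq1$ on $[0,\infty)$ and $\psi'(1)=1$. Define
\[
f(z)=\frac\delta n\sum_{\Phi_X(p,\tau)=z}\frac{\mu(p)}{|\nabla\tau|(p,0)}\,\psi(\tau/\delta).
\]
For $2\delta<T$ this is smooth and compactly supported. The sum has at most two terms, so $|f|\leq C\delta$. Each term contributes
\begin{equation}\label{gradient}
\mu(p)\,\psi'(\tau/\delta)\frac{\nabla\tau}{|\nabla\tau|}+O(\delta)
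\end{equation}
to $n\nabla f$. By (\ref{conformal}), we must check that $H+n\nu(f)>0$ on the faces $\{\tau=\pm\delta\}$, where $\nu=\pm\nabla\tau/|\nabla\tau|$.

Consider first a point in the support of only one term. There $n|\nabla f|\leq\mu+O(\delta)<\eta$. If the point is on a face, then $H+n\nu(f)\geq\mu(p)-|H(p)|-O(\delta)>0$.

A point in the support of two terms lies in a box with $|t-s^2|<2\delta$ and $|t+s^2|<2\delta$. It is therefore within $O(\sqrt\delta)$ of a switch. Up to errors $O(\sqrt\delta)$, which we now omit, we may replace $\mu$, the unit normals, and the mean curvatures by their values on the switch. Then $n|\nabla f|\leq\mu_++\mu_-<\eta$. On an outer face $t=\pm(s^2+\delta)$, the term of the other sheet contributes a nonnegative amount to $\nu(f)$, by the sign of $\psi'$. Hence $H+n\nu(f)\geq\mu_\pm-|H_\pm|>0$. On an inner face $t=\pm(s^2-\delta)$, the mean curvature is $H_\pm$, and (\ref{gradient}) gives $n\nu(f)\geq\mu_\pm-\mu_\mp$. Their sum is positive by (\ref{mu}). These strict inequalities have margins independent of $\delta$, so they absorb the errors when $\delta$ is small.
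\end{proof}

The lemma applies to every $W$ at once. Indeed, by (\ref{order}), a plain piece of $W$, or either half $\{\pm s\geq0\}$ of any other piece, coincides with part of $X\times(-T,T)$, up to the sign of $\tau$.

\section{Rearrangement and Flatness}\label{minimization}

Our goal here is to realize all admissible weights by minimal hypersurfaces.

\begin{proposition}\label{realize}
Let $\B$ be $\eta$-bounded in $(M,g)$. There are $f\in C_c^\infty(M)$, with $n|\nabla f|<\eta$ and $\sup|f|$ as small as we please, a $C^0$-open neighborhood $\cV$ of $e^{2f}g$, and a constant $C$ with the following property. For each $g'\in\cV$ and each admissible $w$, there is a stable embedded $g'$-minimal hypersurface $S_w$, isotopic to $\Sigma_w$, with
\[
C^{-1}\|w\|\leq|S_w|_{g'}\leq C\|w\|.
\]
Different weights give different hypersurfaces.
\end{proposition}

We need two local facts. The first is of a known type \cite{AP,GNR}, and we include the short proof.

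\begin{lemma}\label{flat}
For each $\theta>0$ there is $\epsilon>0$ such that, if $E$ is an $\epsilon$-minimizer in $B_R$, $0\in\partial E$, and $E$ is $\epsilon$-flat in $B_R$, then $E$ is $\theta$-flat in $B_r$ for all $r\leq R$.
\end{lemma}

\begin{proof}
Take $R=1$. By De Giorgi's theorem and Taylor's formula, there is $\kappa\in(0,1/4)$ such that a minimizer with $0\in\partial E$ which is $\theta'$-flat in $B_1$, $\theta'\leq\theta_0$, is $\theta'/4$-flat in $B_{2\kappa}$. Fix $\theta'=\min(\theta_0,\kappa\theta)$.

We claim that for small $\epsilon$, an $\epsilon$-minimizer with $0\in\partial E$ which is $\theta'$-flat in $B_1$ is $\theta'$-flat in $B_\kappa$. Otherwise take counterexamples with $\epsilon\to0$. Comparison with the sets obtained by adding or deleting a ball gives uniform perimeter bounds, and uniform lower density bounds for the sets and their complements. So a subsequence converges in $L^1_{loc}$ to a minimizer, and the boundaries converge locally in Hausdorff distance. The limit is $\theta'/4$-flat in $B_{2\kappa}$, so late terms of the sequence are $\theta'$-flat in $B_\kappa$, a contradiction.

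Taking $\epsilon\leq\theta'$ and iterating, $E$ is $\theta'$-flat in every $B_{\kappa^j}$. It is therefore $\theta'/\kappa$-flat in every $B_r$.
\end{proof}

Fix $r_*>0$, less than the injectivity radius on the boxes, so small that the following hold for $g$. Every ball of radius $r_*$ centered in $\Phi_X(X\times(-T,T))$ lies in a box. On such a ball, each function $t-h$ with $h$ as in (\ref{order}) varies by less than $T/8$. Finally, each box contains the $r_*$-neighborhood of its \emph{axis}, the segment $|t|\leq\ell/2$ over the center of $U$.

If $z\in W$ and $|\tau(z)|\leq T/2$, the ball of radius $r_*$ about $z$ then lies in a piece. A \emph{normalized chart} at $z$ is obtained from the coordinates $(x,\tau)$ on such a piece by an affine change which moves $z$ to $0$ and makes $g$ Euclidean at $0$. In it the level sets of $\tau$ are parallel hyperplanes. These charts are uniformly $C^{1,1}$, so on $B_r$ the metric $g$ is Euclidean up to a uniform $O(r)$.

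Let $K$ be smooth on $[0,\infty)$, positive on $[0,1)$, and zero on $[1,\infty)$. For a measurable set $E\subset W$, $r<r_*$, and $|\tau(z)|<T/2$, put
\[
\varphi_r(z)=\frac{\int_E K(\operatorname{dist}(z,y)^2/r^2)\,dy}{\int_W K(\operatorname{dist}(z,y)^2/r^2)\,dy},
\]
using the distance and volume of $g$. This is smooth in $z$ and $r$.

\begin{lemma}\label{mollify}
There are $\theta\in(0,\theta_0/2)$ and $r_1\in(0,r_*/10)$ with the following property. Suppose $r\leq r_1$, $|\tau(z_0)|\leq T/4$, and $E$ is $\theta$-flat in the ball $B_{3r}$ of a normalized chart at $z_0$. If $\operatorname{dist}(z,z_0)\leq r$ and $\varphi_r(z)=1/2$, then $d\varphi_r(z)\neq0$. If the direction of flatness is that of the Euclidean gradient of $\tau$, then $\partial_\tau\varphi_r(z)<0$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\theta,r\to0$, and dilate the charts by $1/r$. Along a subsequence, the sets converge in $L^1(B_3)$ to a half-space $\{z\cdot e<0\}$, and the kernels converge in $C^1$ to the Euclidean kernel. So the functions $\varphi_r$ converge in $C^1(B_{3/2})$ to the Euclidean mollification of the half-space. Where this equals $1/2$, its gradient is a negative multiple of $e$. This proves the first statement. The second follows because the angle between $\partial_\tau$ and the gradient of $\tau$ is uniformly less than $\pi/2$.
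\end{proof}

We now fix the remaining constants, in this order.
\begin{enumerate}
\item[i.] For $\theta$ as in Lemma \ref{mollify}, take $\epsilon\leq\theta$ as in Lemma \ref{flat}, with $(1+\epsilon)(1+n\epsilon)<2$.
\item[ii.] Take $r_0\leq r_1$ and a $C^0$-open neighborhood $\cN$ of $g$ such that, on the ball $B_{3r_0}$ of any normalized chart, lengths for any $g'\in\cN$ are within a factor $(1+\epsilon)^{1/(2n)}$ of Euclidean lengths.
\item[iii.] Take $\delta<T/8$ so small that Lemma \ref{wells} applies, $g_1=e^{2f}g$ lies in $\cN$, and the slab $\{|\tau|\leq\delta\}$ has thickness at most $\epsilon r_0$ in every normalized chart.
\end{enumerate}
Any smaller $\delta$ would also do, so $\sup|f|$ is as small as we please.

Let $g'\in\cN$ and let $w$ be admissible. By a \emph{minimizer} we now mean a set of least $g'$-perimeter in $W$ subject to
\begin{equation}\label{obstacle}
\{\tau<-\delta\}\subset E\subset\{\tau\leq\delta\}.
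\end{equation}
Minimizers exist by compactness and lower semicontinuity.

A set $E$ satisfying (\ref{obstacle}) determines subsets $E_1,\ldots,E_m$ of each box $Q$, the regions below its sheets. Precisely, in the $i$-th piece take $E$ if $\tau=t-h_i$, and the complement of $E$ if $\tau=h_i-t$. Map this set to $Q$ and adjoin $\{t<h_i-\delta\}$. Then (\ref{obstacle}) says that
\begin{equation}\label{local}
\{t<h_i-\delta\}\subset E_i\subset\{t\leq h_i+\delta\}.
\end{equation}

\begin{lemma}\label{sort}
There is a minimizer for which $E_1\subset\ldots\subset E_m$ in every box.
\end{lemma}

\begin{proof}
Let $E$ be any minimizer. At each point $z$ of a box, rearrange the string of zeros and ones $1_{E_1}(z),\ldots,1_{E_m}(z)$ in increasing order. This defines the nested sets
\[
E_i^*=\{u\geq m-i+1\},\qquad u=\sum_j1_{E_j}.
\]
By (\ref{order}) and (\ref{local}), the indices with $h_i<t-\delta$ form an initial block of zeros, and those with $h_i>t+\delta$ form a final block of ones. Only the middle block is affected, so the $E_i^*$ satisfy (\ref{local}).

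The middle block corresponds to the points of $\Phi^{-1}(z)$ in $\{|\tau|\leq\delta\}$, ordered as the corresponding sheets of $\Sigma_w$ are along the flow line of $V$. Another box containing $z$ gives the same block if its $\partial_t$ is the same. If its $\partial_t$ is opposite, the block is read backwards with zeros and ones exchanged. Rearrangement commutes with this operation. Hence the sets $E_i^*$ of all the boxes come from a single $E^*\subset W$ satisfying (\ref{obstacle}).

By the coarea formula for $g'$, in each box we have
\[
\sum_i|D1_{E_i^*}|=|Du|\leq\sum_i|D1_{E_i}|
\]
as measures. The two sums are the push-forwards by $\Phi$ of $|D1_{E^*}|$ and $|D1_E|$. The boxes cover $\Phi(W)$, so $E^*$ has no more perimeter than $E$.
\end{proof}

\begin{lemma}\label{trap}
There is a $C^0$-open neighborhood $\cV\subset\cN$ of $g_1$ such that, for all $g'\in\cV$ and all admissible $w$, every minimizer has $\partial E\subset\{|\tau|<\delta\}$.
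\end{lemma}

\begin{proof}
Balls, gradients, and volumes in this proof are those of $g_1$. The vector field $\nabla\tau/|\nabla\tau|$ is Lipschitz. Its divergence is uniformly continuous on each plain piece and each half-piece, and by Lemma \ref{wells} it has a positive lower bound on $\{\tau=\delta\}$. So there are $c,\rho>0$ such that, on the ball $O$ of radius $\rho$ about any point $z$ with $\tau(z)=\delta$, we have $\tau>0$ and this divergence is at least $2c$ almost everywhere.

Let $\chi\geq0$ be a fixed radial cutoff, compactly supported in $O$, with $\chi(z)=1$. For a small uniform $\beta>0$, the function $u=\tau+\beta\chi$ has no critical points, and $Z=\nabla u/|\nabla u|$ satisfies $\dv Z\geq c$ almost everywhere in $O$.

Suppose $z\in\partial E$. Deleting from $E$ a ball of radius $r\leq\rho$ about $z$ preserves (\ref{obstacle}). Let $v(r)>0$ be the volume of $E$ in this ball. Minimality bounds the perimeter of $E$ in the ball by $Cv'(r)$ for almost every $r$, and then the isoperimetric inequality gives $v^{n/(n+1)}\leq Cv'$. Thus
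\begin{equation}\label{density}
P_{g_1}(E;O)\leq C,\qquad v(r)\geq C^{-1}r^{n+1}.
\end{equation}

The set $F=E\cap\{u\leq\delta\}$ satisfies (\ref{obstacle}), and $E\setminus F\Subset O$. The field $Z$ has length one and is normal to $\{u=\delta\}$, so the divergence theorem on $E\setminus F$ gives
\[
P_{g_1}(E;O)-P_{g_1}(F;O)\geq\int_{E\setminus F}\dv Z\geq c'.
\]
Here $c'>0$ is uniform by (\ref{density}), since $u>\delta$ on a ball of uniform radius about $z$. If areas for $g'$ and $g_1$ are within a factor $1+\epsilon'$ of each other, minimality now gives
\[
P_{g_1}(E;O)\leq(1+\epsilon')^2P_{g_1}(F;O)\leq(1+\epsilon')^2\big(P_{g_1}(E;O)-c'\big).
\]
For a small uniform $\epsilon'$ this contradicts (\ref{density}). The face $\{\tau=-\delta\}$ is treated in the same way, using $-\tau$ and the complement of $E$.
\end{proof}

From now on $g'\in\cV$, and $E$ is a minimizer as in Lemma \ref{sort}. Put $L_r=\{\varphi_r=1/2\}$.

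\begin{lemma}\label{smooth}
The boundary $\partial E$ is a smooth closed connected stable minimal hypersurface in $(W,g')$. The sets $L_r$, $0<r\leq r_0$, form a smooth isotopy of closed hypersurfaces. For small $r$, $L_r$ is a small normal graph over $\partial E$, and $L_{r_0}$ is a graph in $W$.
\end{lemma}

\begin{proof}
We first show that $E$ is an $\epsilon$-minimizer in the ball $B_{3r_0}$ of any normalized chart. Given $E\Delta F\Subset O\Subset B_{3r_0}$, let
\[
F'=\big(F\cup\{\tau<-\delta\}\big)\cap\{\tau\leq\delta\}.
\]
Then $P(F';O)\leq P(F;O)$. To see this, apply twice the inequality
\[
P(F\cup\Pi;O)+P(F\cap\Pi;O)\leq P(F;O)+P(\Pi;O),
\]
together with the fact that a half-space $\Pi$ minimizes perimeter. The set $F'$ satisfies (\ref{obstacle}), so minimality and (ii) give $P(E;O)\leq(1+\epsilon)P(F';O)$, as required.

Center the chart at any point of $\partial E$. By (iii), $E$ is $\epsilon$-flat in $B_{3r_0}$ in the direction of the gradient of $\tau$. By Lemma \ref{flat}, it is $\theta$-flat in $B_r$ for all $r\leq3r_0$. By Lemma \ref{trap}, $E$ minimizes $g'$-perimeter without constraint near the point. Any tangent cone there is minimizing and $2\theta$-flat for the constant metric $g'(0)$. By De Giorgi's theorem it is smooth at its vertex, so it is a half-space. Hence $\partial E$ is smooth. All small normal variations preserve (\ref{obstacle}), so $\partial E$ is minimal and stable.

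If $z\in L_r$, the open ball of radius $r$ about $z$ contains a point $z_0\in\partial E$. So $L_r$ is a compact subset of $\{|\tau|\leq T/4\}$, and by Lemma \ref{mollify}, $1/2$ is a regular value of $\varphi_r$ for every $r\leq r_0$. The $L_r$ therefore form a smooth isotopy. Since $\partial E$ is smooth and compact, $L_r$ is a normal graph over it for small $r$ and converges to it as $r\to0$.

Along each fiber of $W$, $\varphi_{r_0}$ goes from $1$ to $0$. By the second part of Lemma \ref{mollify}, its derivative is negative wherever its value is $1/2$. So $L_{r_0}$ is a graph. In particular $\partial E$ is diffeomorphic to $\Sigma_w$, and is connected.
\end{proof}

\begin{lemma}\label{embedded}
The map $\Phi$ embeds $\partial E$, and $S_w=\Phi(\partial E)$ is isotopic to $\Sigma_w$.
\end{lemma}

\begin{proof}
Let $D$ be the set of points of $\partial E$ which have the same image as some other point of $\partial E$. It is closed, because $\partial E$ is compact and $\Phi$ is locally injective. At the image of a point of $D$, the smooth minimal boundaries of two nested sets $E_i\subset E_j$ touch. By the strong maximum principle they agree nearby, so $D$ is open. Over a plain box on a sector of weight one there is only one piece, so $D\neq\partial E$. Since $\partial E$ is connected, $D$ is empty.

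Next, $\Phi$ is injective on each $L_r$. Suppose two of its points have the same image $z$. Take a box containing the ball of radius $r_*$ about $z$, and let the two points lie in pieces $i<j$. The mollifications of $1_{E_i}$ and $1_{E_j}$ both equal $1/2$ at $z$. Since $E_i\subset E_j$ and $K$ is positive on $[0,1)$, the two sets agree in the open ball of radius $r$ about $z$. They have a common boundary point there, which contradicts $D=\emptyset$. By Lemma \ref{smooth}, $S_w$ is isotopic to $\Phi(L_{r_0})$.

It remains to see that the graph $L_{r_0}$ is ordered. In a box, its functions $v_1,\ldots,v_m$ are distinct at every point, so it suffices to compare them at the center of $U$. On the axis, the mollification of $1_{E_i}$ exceeds $1/2$ exactly where $t<v_i$. These mollifications are nondecreasing in $i$, so $v_1<\ldots<v_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
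Since $\Phi$ is a local isometry, $S_w$ is minimal and stable. Comparing $E$ with $\{\tau<0\}$ gives
\[
|S_w|_{g'}\leq\sum_\sigma w(\sigma)|\sigma|_{g'}\leq C\|w\|.
\]

For a sector $\sigma$, take its plain box. Choose affine coordinates about the center of the box in which $g$ is Euclidean at the origin and the level sets of $t$ are horizontal. These give a normalized chart on each of the $w(\sigma)$ pieces. Let $\Omega_\sigma$ be the open vertical cylinder of radius $r_0$ and height $2r_0$ about the origin, and let $\omega$ be the Euclidean area of its base. Compare $E_i$ with the set obtained by replacing it, inside $\Omega_\sigma$, by the lower half of $\Omega_\sigma$. By (i), (iii), and the $\epsilon$-minimizing property,
\[
P(E_i;\Omega_\sigma)\leq(1+\epsilon)(1+n\epsilon)\,\omega<2\omega.
\]

Call a component of $S_w\cap\Omega_\sigma$ \emph{essential} if it has odd intersection number with the paths from the bottom of the cylinder to the top. Each $\partial E_i$ has an essential component, because $E_i$ contains the bottom and misses the top. An essential component projects onto the base, so it has area at least $\omega$. Hence each $\partial E_i$ has exactly one, and $S_w\cap\Omega_\sigma$ has exactly $w(\sigma)$ essential components. This shows that $S_w$ determines $w$, and that $|S_w|_{g'}\geq C^{-1}\|w\|$.
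\end{proof}

\section{Minimal Spheres}

We now apply Proposition \ref{realize} to the weights of Section \ref{construction}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cU$ be the $C^0$-interior of the set of metrics with property (1). Let $g$ be any metric, $\Sigma$ any embedded $n$-sphere, and $\eta>\max_\Sigma|H|$. Apply Proposition \ref{realize} to the branched hypersurface of Proposition \ref{family}, obtaining $f$ and $\cV$.

Fix $g'\in\cV$ and $\gamma\geq0$. Each $d$-tuple $k$ with $|k|\geq\gamma$ gives a stable embedded minimal hypersurface diffeomorphic to $N_\gamma$, with area between $C^{-1}(2|k|+1)$ and $C(2|k|+1)$. These hypersurfaces are distinct and their areas are unbounded. For large $A$, the number of $k$ with $|k|\geq\gamma$ and $C(2|k|+1)\leq A$ is at least $cA^d$. Hence $\cV\subset\cU$, and in particular $e^{2f}g\in\cU$.

Every manifold contains an embedded sphere, and $\sup|f|$ is arbitrarily small, so $\cU$ is $C^0$-dense. Since $n|\nabla f|<\eta$, the left side of (\ref{cost}) is at most the right side, even if we only use compactly supported functions tending to zero uniformly. Conversely, if $e^{2f}g\in\cU$, this metric has an embedded minimal sphere. By (\ref{conformal}), the mean curvature of that sphere for $g$ satisfies $|H|\leq n\sup|\nabla f|$. This is the opposite inequality.
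\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
By part (2) of Theorem \ref{main}, $g$ is a $C^1$-limit of conformal metrics in $\cU$ whenever the right side of (\ref{cost}) vanishes. This happens if $g$ has an embedded minimal sphere. For $n=2$ it also happens if $g$ has a one-sided embedded minimal projective plane, since the boundaries of thin tubular neighborhoods are then spheres with $H\to0$.

Every metric on $S^3$ has an embedded minimal sphere, by the theorem of Simon and Smith \cite{Smith}. Every metric on $\mathbb{RP}^3$ has an embedded projective plane of least area \cite{BBEN}. A closed Riemannian three-manifold with $\pi_2\neq0$ contains an embedded minimal sphere or projective plane \cite{MY}. Projective planes in orientable three-manifolds are one-sided, so the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}]
For (1), work in a coordinate ball disjoint from $Y$. Carry out Lemma \ref{stack} for the Euclidean metric, a round sphere, and two antipodal points $p_1,p_2$. Make all choices rotationally symmetric about the line through these points, with level $1$ outermost. Use the weights of Proposition \ref{family} with $d=1$ and $\gamma=0$, for which the third point is not needed. Each $\Sigma_w$ is obtained by rotating an embedded arc in a half-plane, so it bounds a smooth ball.

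The disk of level $1$ over $p_2$ has weight one for all these $w$. Join it to $Y$ by a thin tube along an arc which otherwise misses $\B$ and $Y$. The new branched hypersurface has admissible weights with $\|w\|\to\infty$, whose hypersurfaces are obtained by tubing $Y$ to the boundary of a ball from outside. These are isotopic to $Y$. For any metric $g$ the branched hypersurface is $\eta$-bounded for some $\eta$, so Proposition \ref{realize} applies. The union of the resulting sets $\cV$ is $C^0$-open and $C^0$-dense.

For (2), every closed Riemannian manifold of dimension between $3$ and $7$ contains a smooth closed connected embedded minimal hypersurface \cite{Pitts,SS}. Either it or the boundary of a thin tubular neighborhood is connected and two-sided, with $|H|$ as small as we wish. Apply Propositions \ref{family} and \ref{realize} with $\eta\to0$, and again take the union of the sets $\cV$.
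\end{proof}

\begin{remark}\label{sharp}
Metrics of positive Ricci curvature have no closed two-sided stable minimal hypersurfaces. So $\cU$ misses a $C^2$-neighborhood of the round metric on $S^{n+1}$.

Now let $(M,g)$ be a closed hyperbolic manifold. In the upper half-space model of its universal cover, $u=1/x_{n+1}$ satisfies $\nabla^2u=ug$ and $|\nabla u|=u$. Passing to another metric changes the Hessian by the difference of the connections applied to $du$. So $u$ stays strictly convex for the lift of any metric $C^1$-close to $g$. A minimal sphere for such a metric would lift to the cover, and $u$ would be strictly subharmonic on it, which is impossible. Thus $\cU$ misses a $C^1$-neighborhood of $g$.
\end{remark}

\end{document}
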